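\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\lfmis}{\mathrm{LFMIS}}
\newcommand{\dtime}{\mathbf{DTIME}}
\newcommand{\xp}{\mathbf{XP}}
\newcommand{\fpt}{\mathbf{FPT}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\jb}{\bar{\jmath}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Exact Exponent of Greedy Independent Set\\ on Factored Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

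\begin{document}
\maketitle

\begin{abstract}
A factored graph is a large graph presented as a formula of Cartesian products, tensor products and unions over $k$ small graphs, each with at most $n$ vertices. Gupta, Huang, Impagliazzo, Woo and Ye proved that testing membership in the lexicographically first maximal independent set of a factored graph takes $n^{\Omega(\sqrt{k})}$ time. They left open whether the naive $n^{O(k)}$ algorithm can be substantially improved.

We show, \emph{unconditionally}, that for every fixed $k\ge 2$ no deterministic multitape Turing machine solves this problem in time $O(n^k/\log^{k+2}n)$. The bound holds even for the $k$-th tensor power of a single directed graph with at most $n$ edges. We also give a matching algorithm. In terms of the input length $N$, the problem is complete for time $N^k\operatorname{polylog}N$ under quasi-linear reductions, so its exponent is exactly $k$. On the word RAM we rule out time $O(n^{k/2-\varepsilon})$.
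\end{abstract}

\tableofcontents

\section{Introduction}

A graph assembled from a few small pieces can be described with far fewer bits than it has vertices. The $k$-th power of an $n$-vertex graph, for instance, has $n^k$ vertices and is specified by the base graph and the number $k$. Any question about such a graph can be answered by expanding the description and running a standard algorithm. For some questions this is wasteful, because the answer can be read off from the pieces. For others one suspects that the expansion is unavoidable. When can that suspicion be proved?

Gupta, Huang, Impagliazzo, Woo and Ye \cite{GHIWY} introduced \emph{factored graphs} as a setting for this question. Their main lower bound concerns the lexicographically first maximal independent set (LFMIS), the set obtained by scanning the vertices in order and keeping each vertex that has no neighbor kept before it. They proved that LFMIS on factored graphs built from $k$ pieces with $n$ vertices each is $\xp$-complete and requires $n^{\Omega(\sqrt k)}$ time. To our knowledge this has remained the best lower bound. In their concluding section they point out the gap to the $n^{O(k)}$ upper bound, and they ask for a finer analysis that separates the contribution of products from that of unions.

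In this paper we close the gap and carry out that analysis. On multitape Turing machines, the exponent is exactly the number of graphs that are multiplied together. Unions contribute nothing to it.

\subsection{Definition of Factored Graphs}

We use the model of \cite{GHIWY}. Graphs are directed and may have loops. Three operations combine graphs $A$ and $B$.
\begin{enumerate}
\item \textbf{Tensor product.} $A\times B$ has vertex set $V(A)\times V(B)$. An edge follows an edge of $A$ and an edge of $B$ simultaneously.
\item \textbf{Cartesian product.} $A\cart B$ has the same vertex set. An edge follows an edge of one factor and leaves the other coordinate unchanged.
\item \textbf{Union.} $A\cup B$ has vertex set $V(A)\cup V(B)$ and edge set $E(A)\cup E(B)$.
\end{enumerate}
A \emph{factored graph of complexity $(n,k)$} is a formula in these operations with at most $k$ leaves, each holding a graph with at most $n$ vertices. A graph that occurs in several leaves is counted once for each. The vertices of a leaf are $0,1,2,\dots$, and the vertices of the factored graph are flattened tuples of these numbers, ordered lexicographically. The length of a tuple is its \emph{dimension}, which is at most $k$. We write $H^{\times k}$ for the tensor product of $k$ copies of $H$. It has $k$ leaves.

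The \emph{LFMIS problem on factored graphs} asks, given such a formula $G$ and a vertex $s$, whether $s\in\lfmis(G)$.

\subsection{Our Contributions}

Our main result raises the exponent in the lower bound from $\Omega(\sqrt k)$ to $k$. The hard instances use a single operation and a single sparse graph.

\begin{theorem}[Lower Bound for LFMIS]\label{thm:main}
For every fixed $k\ge2$, no deterministic multitape Turing machine solves the LFMIS problem on factored graphs of complexity $(n,k)$ in time $O(n^k/\log^{k+2}n)$. This holds even for inputs of the form $H^{\times k}$, where $H$ has $n$ vertices and at most $n$ edges. Moreover, the LFMIS problem on tensor powers, parameterized by $k$, is $\xp$-complete under $\fpt$-reductions.
\end{theorem}

These instances have $n^k$ vertices and at most $n^k$ edges. So no algorithm beats writing down the whole graph by more than a polylogarithmic factor. Our second result shows that no factored graph is harder than this, relative to the length of its description. Here $\tO$ hides polylogarithmic factors.

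\begin{theorem}[Upper Bound for LFMIS]\label{thm:upper}
Fix $k$. Suppose that $G$ has complexity $(n,k)$, that each leaf has at most $m$ edges, and that $s$ has dimension $d$. A multitape Turing machine can decide whether $s\in\lfmis(G)$ in time $\tO(n^{d-1}(n+m))$.
\end{theorem}

\begin{corollary}[Completeness for Each Exponent]\label{cor:complete}
For every fixed $k\geq 2$, the LFMIS problem on factored graphs with at most $k$ leaves is complete for $\bigcup_c\dtime(N^k\log^cN)$ under many-one reductions running in time $\tO(N)$, where $N$ is the input length. So is its restriction to $k$-th tensor powers.
\end{corollary}

The main step behind Theorem~\ref{thm:main} is a structural statement: for this problem, tensor products can simulate the other two operations at no cost in dimension.

\begin{theorem}[Tensor Powers Suffice]\label{thm:elim}
Fix $k$, and let $G,s,n,m,d$ be as in Theorem~\ref{thm:upper}. In time $\tO(n+m)$ one can compute a graph $H$ with $O(n)$ vertices and $O(n+m)$ edges, and a vertex $s'$, such that $s\in\lfmis(G)$ if and only if $s'\in\lfmis(H^{\times d})$.
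\end{theorem}

Neither of the other operations is hard on its own (Proposition~\ref{prop:single}). Finally, random access can at best halve the exponent, so the complexity is $n^{\Theta(k)}$ in that model too.

\begin{corollary}[Random Access]\label{cor:ram}
For every fixed $k\ge2$ and $\varepsilon>0$, no deterministic word RAM solves the instances of Theorem~\ref{thm:main} in time $O(n^{k/2-\varepsilon})$.
\end{corollary}

\subsection{Technical Overview}

Like the bound of \cite{GHIWY}, ours comes from simulating an arbitrary machine and applying the time hierarchy theorem. Their simulation of $n^\ell$ steps uses $\Theta(\ell^2)$ leaves. We need exactly $\ell$ leaves, and there are two losses to remove. First, a computation table for $T$ steps has $T^2$ entries, which doubles the dimension. Second, a union of $r$ products of dimension $d$ has $rd$ leaves. Even a union of two such products would cost a factor of two in the exponent.

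\paragraph*{Simulating the Machine}
If every edge points to a later vertex, the LFMIS is the set of gates with value $1$ in a circuit of NOR gates. We use the recursive circuit of size $O(T\log T)$ for $T$ steps of a machine. A gate is named by a word $\pi\lambda p$, where $\pi$ is a path in the recursion tree, $\lambda$ is one of constantly many labels, and $p$ is an address in the part of the tape handled at $\pi$. The lengths of $\pi$ and $p$ add up to $\log_2T$. We interleave the labels with the letters $0$ and $1$ so that lexicographic order becomes an evaluation order. Cutting each word into $d$ pieces then exhibits the circuit as a union of constantly many tensor products, whose factors have about $T^{1/d}$ vertices.

\paragraph*{Eliminating the Unions}
To merge these products, we attach to every coordinate a \emph{tag} that says which product is being used. This works as long as all coordinates choose compatible tags. The factors of a tensor product move independently, however, so the product also contains many tuples with incompatible tags. We have therefore simulated the union only by an \emph{induced subgraph} of one product.

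To remove the unwanted tuples, we make the greedy algorithm reject them. They form a union of constantly many boxes $B^1,\dots,B^q$. We add markers $c_1,\dots,c_q$ to the factors, so that the tuple $(c_j,\dots,c_j)$ is adjacent to the box $B^j$. The difficulty is to get this tuple into the LFMIS while keeping out mixed tuples $(c_{j_2},\dots,c_{j_d})$. We attach to each marker an outgoing path whose length increases with $j$, and an incoming path whose length decreases with $j$. A walk in a tensor product stops as soon as one coordinate does. Hence forward walks reveal $\min_i j_i$ and backward walks reveal $\max_i j_i$. A few new vertices in the first factor let the greedy algorithm test that both equal $j$.

\subsection{Related Work}

LFMIS on explicit graphs is $\mathbf P$-complete \cite{Cook85}, and its connection with NOR circuits is standard. Unconditional lower bounds whose exponent grows with a parameter are known for pebble games \cite{AIK84,Ber12}, for intersection problems on automata \cite{SW15}, and for Weisfeiler--Leman equivalence \cite{OAI26}.

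The closest work in technique is that of Balasubramanian and Majumdar \cite{BM26}. They rule out multitape time $O(N^{2k-\varepsilon})$ for intersecting a pushdown automaton with $k-1$ finite automata, a problem whose standard algorithm takes time $O(N^{3k})$. Circuits of size $O(T\log T)$ for time $T$ are due to Pippenger and Fischer \cite{PF79}, building on Hennie and Stearns \cite{HS66}. The recursive form that we use appears in \cite{BM26}, where it is credited to Shalunov \cite{Sha25} and Kouck\'y. Addressing its gates by a recursion path and a position, and distributing the address among $k$ small components, are also ideas found in \cite{BM26}. What Section~\ref{sec:lower} adds is a layout in which lexicographic order is topological and the wires form constantly many tensor products. The elimination of unions in Section~\ref{sec:elim} is, to our knowledge, new.

Claim~\ref{cl:walk} is an easy special case of Smith's theory of remoteness for games played in all components at once \cite{Smi66}. That theory does not solve our problem, because the lexicographic order does not orient the edges of a product coordinate by coordinate. Our upper bound combines Yates's method for Kronecker products \cite{Yat37} with Pippenger's evaluation of circuits on tapes \cite{Pip77}.

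\subsection{Outline}

Section~\ref{sec:prelims} fixes conventions and a normal form. Section~\ref{sec:lower} derives the lower bounds from two key lemmas and proves the first, which simulates the machine. Section~\ref{sec:elim} proves the second, which eliminates unions. Section~\ref{sec:upper} gives the algorithms.

\section{Preliminaries}\label{sec:prelims}

We write $[r]=\{1,\dots,r\}$, and $u\to v$ for an edge. Two vertices are \emph{neighbors} if an edge joins them in either direction. Every vertex set is totally ordered, and products of ordered sets are ordered lexicographically. A \emph{box} in $V_1\times\dots\times V_d$ is a set $B=B_1\times\dots\times B_d$ with $B_i\subseteq V_i$.

\subsection{Problem Definition}

\begin{definition}
The set $\lfmis(G)$ is defined by induction along the order: $v\in\lfmis(G)$ if and only if no neighbor $u<v$ of $v$ lies in $\lfmis(G)$.
\end{definition}

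This is the greedy characterization used in \cite{GHIWY}. As there, a loop does not exclude its own vertex. Whether $v\in\lfmis(G)$ depends only on the ordered connected component of $v$, and not on the directions of its edges. If every edge other than a loop points to a later vertex, then the indicator function $z$ of $\lfmis(G)$ satisfies
\begin{equation}\label{eq:nor}
z(v)=\neg\bigvee_{u\to v,\ u\ne v}z(u),
\end{equation}
where an empty disjunction is $0$.

\subsection{Unions of Tensor Products}

\begin{definition}
A \emph{$(d,r)$-union} is a graph with vertex set $V_1\times\dots\times V_d$ and edge set $R^1\cup\dots\cup R^r$, where each \emph{term} has the form
\[
R^e=\{(u,v): (u_i,v_i)\in R^e_i\text{ for all }i\in[d]\},\qquad R^e_i\subseteq V_i\times V_i .
\]
It is given by listing the sets $V_i$ and the relations $R^e_i$. It is \emph{ascending} if each term has a \emph{pivot} $\ell(e)\in[d]$ such that every pair $(x,y)\in R^e_i$ has $x=y$ when $i<\ell(e)$, and $x<y$ when $i=\ell(e)$. A vertex $v$ of an ascending union is \emph{$e$-enabled} if $(v_i,v_i)\in R^e_i$ for all $i<\ell(e)$.
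\end{definition}

\begin{lemma}[Normal Form]\label{lem:normal}
Fix $k,d,r$. The following can be done in quasi-linear time.
\begin{enumerate}[(i)]
\item Given $G,s,n,m$ as in Theorem~\ref{thm:upper}, with $s$ of dimension $d$, compute a $(d,r')$-union $G'$ on $\{0,\dots,n-1\}^d$ such that $s\in\lfmis(G)$ if and only if $s\in\lfmis(G')$. Here $r'\le4^k$, and each relation has at most $n+m$ pairs.
\item Given a $(d,r)$-union, compute an ascending $(d,2dr)$-union with the same vertices, the same LFMIS, and no larger relations.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Distribute the products over the unions. This writes $G$ as a union of union-free formulas, the factored components of \cite{GHIWY}. There are at most $2^k$ of them, since each is determined by the leaves it retains. Edges join only tuples of equal dimension, so we keep only the components with $d$ leaves. By induction on the formula, the edge set of such a component is a union of terms in which each $R_i$ is either the edge set of the $i$-th leaf or the equality relation on its vertices. There are at most $2^d$ such terms. Finally, add the missing tuples as isolated vertices.

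(ii) For each term and each $\ell\in[d]$, form two new terms, one from the term and one from its reversal. In both, keep only the pairs with $x=y$ in the coordinates before $\ell$, and only the pairs with $x<y$ in coordinate $\ell$. The new graph has an edge $u\to v$ exactly when $u<v$ and $u,v$ were neighbors.
\end{proof}

\subsection{Time Complexity}

A leaf graph is encoded by the list of its vertices and the list of its edges, in binary. Unless stated otherwise, time refers to deterministic multitape Turing machines. Such machines sort in quasi-linear time by merging. In particular, they can replace the vertex names of an ordered graph by $0,1,2,\dots$ in quasi-linear time, so we use structured names freely. Hidden constants may depend on $k$, $d$, $r$ and the machine being simulated.

\begin{theorem}[Time Hierarchy \cite{HS65,HS66}]\label{thm:hier}
Suppose that $T_2$ is time-constructible, $T_1(N)\ge N$ for large $N$, and $T_1\log T_1=o(T_2)$. Then some language is decidable in time $O(T_2)$ but not in time $O(T_1)$.
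\end{theorem}

A \emph{word RAM} has words of $O(\log N)$ bits and a fixed set of instructions, each computable in time polynomial in the word length. The class $\xp$ consists of the parameterized problems decidable in time $f(\kappa)N^{f(\kappa)}$ for some computable function $f$ of the parameter $\kappa$. An \emph{$\fpt$-reduction} is a many-one reduction that runs in time $g(\kappa)N^{O(1)}$ and outputs a parameter at most $g(\kappa)$, for some computable $g$.

\section{Lexicographically First Maximal Independent Set on Tensor Powers}\label{sec:lower}

\subsection{LFMIS and Computation in Time \texorpdfstring{$N^k$}{N to the k}}

Our lower bounds follow from two key lemmas.

\begin{lemma}[Simulation]\label{lem:sim}
Fix a multitape Turing machine $M$ and $d\ge2$. There is a constant $r$ with the following property. Given an input $x$ and an integer $t\ge2$ with $|x|\le2^t$, one can compute in time $\tO(2^t)$ a $(d,r)$-union $G$ and a vertex $s$ such that
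\[
s\in\lfmis(G)\iff M\text{ accepts $x$ within $2^{dt-1}$ steps.}
\]
All sets $V_i$ and relations $R^e_i$ of $G$ have size $O(t2^t)$.
\end{lemma}

\begin{lemma}[Elimination of Unions]\label{lem:elim}
Fix $d\geq 2$ and $r$. Given a $(d,r)$-union $G$ with $|V_i|\le n$ and $|R^e_i|\le m$, and a vertex $s$, one can compute in time $\tO(n+m)$ a graph $H$ and a vertex $s'$ such that
\[
s\in\lfmis(G)\iff s'\in\lfmis(H^{\times d}).
\]
The graph $H$ has $O(n)$ vertices and $O(n+m)$ edges.
\end{lemma}

Both constructions are effective in $M$, $d$ and $r$. If these are made part of the input, the running time is a computable function of them times a fixed polynomial in $2^t$ or $n+m$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hier}, some machine $M$ decides in time $O(N^k)$ a language that cannot be decided in time $O(N^k/\log^2N)$. Given $x$ of length $N$, let $t=\lceil\log_2N\rceil+c$, with the constant $c$ so large that $M$ halts within $2^{kt-1}$ steps. Apply Lemmas~\ref{lem:sim} and~\ref{lem:elim} with $d=k$. In time $\tO(N)$ we obtain $H$ and $s'$ such that $M$ accepts $x$ if and only if $s'\in\lfmis(H^{\times k})$.

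Append isolated vertices to $H$ until it has at least as many vertices as edges. This adds only isolated vertices to $H^{\times k}$, and $H$ still has $n=O(N\log N)$ vertices. An algorithm with running time $O(n^k/\log^{k+2}n)$ would now decide the language in time $\tO(N)+O(N^k/\log^2N)$. Since $k\ge2$, this is a contradiction.

Membership in $\xp$ follows by expanding the graph. For hardness, let $M$ decide a parameterized problem in time $f(\kappa)N^{f(\kappa)}$, with $f\geq 1$ integer-valued. For $N\ge2$ this time is at most $N^{2f(\kappa)}$. The two lemmas with $d=2f(\kappa)$ and $t=\lceil\log_2N\rceil+1$ give an $\fpt$-reduction to the problem on $d$-th tensor powers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Membership follows from Theorem~\ref{thm:upper}, since $n+m=O(N)$. If $M$ runs in time $O(N^k\log^cN)$, we can choose $t$ with $N\le 2^t=\tO(N)$ so that $M$ halts within $2^{kt-1}$ steps. The two lemmas then give a reduction to $k$-th tensor powers in time $\tO(N)$.
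\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ram}]
A Turing machine can simulate $T$ steps of a word RAM in time $\tO(T(T+N))$, by keeping the memory as a list of addresses and values and scanning it at each step \cite{CR73}. Here $N=\tO(n)$, and $k/2+1\le k$. So $T=O(n^{k/2-\varepsilon})$ would give multitape time $\tO(n^{k-\varepsilon})$, contrary to Theorem~\ref{thm:main}.
\end{proof}

The rest of this section proves Lemma~\ref{lem:sim}.

\subsection{Proof Setup}

\subsubsection{Turing Machine Model and Windows}

We may assume that the tapes of $M$ are infinite in both directions and that a halting configuration repeats forever. All heads start at cell $0$ and move by at most one cell per step. The input occupies cells $0,\dots,|x|-1$ of the first tape.

Encode each cell by a fixed number of bits. The last of these, the \emph{head bit}, is $0$ exactly when the cell is scanned. An unscanned blank cell is encoded by all ones. Encode the state by a fixed number of bits, one of which is $1$ exactly in the accepting state.

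A \emph{vector of order $j$} is a function $X:\bits^j\to\bits$. If $j\geq1$, its \emph{halves} are the vectors $p\mapsto X(0p)$ and $p\mapsto X(1p)$. A block of $2^j$ consecutive cells is described by one vector of order $j$ for each bit of the cell encoding. Here the address $p$ is the offset within the block, written with its most significant bit first.

\begin{definition}
A \emph{window of order $j$} is the list of vectors describing three consecutive blocks of $2^j$ cells on each tape, followed by one constant vector for each bit of the state. It consists of $w$ vectors, where $w$ depends only on $M$. A window is \emph{centered} if every head is in its middle block. Its \emph{successor} then describes the same blocks and the state $2^j$ steps later.
\end{definition}

The successor is well defined, because no head can leave its three blocks in $2^j$ steps. Windows of order $0$ have constant size. Fix a circuit $C$ of NOR gates that maps each centered window of order $0$ to its successor. We take its $w$ outputs to be distinct gates that feed no other gate.

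\subsubsection{The Recursive Program}

Consider straight-line programs on vectors of a common order. An instruction is either a pointwise $\op{NOR}$ of any number of vectors, or $\op{ANY}(X)$, which returns the constant vector with value $\bigvee_pX(p)$.

\begin{lemma}\label{lem:prog}
There is a straight-line program $P$, depending only on $M$, with $2w$ inputs, $2w$ outputs and two calls to a subroutine, such that the following holds for all $j\ge1$. Suppose that the subroutine maps centered windows of order $j-1$ to their successors. Given the halves of a centered window of order $j$, the program calls the subroutine only on centered windows, and it outputs the halves of the successor.
\end{lemma}

\begin{proof}
On each tape, the inputs describe six consecutive half-blocks, numbered $0$ to $5$. The head is in half-block $2$ or $3$. The program performs the following round twice.
\begin{enumerate}
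\item For each tape and each $\nu\in\{1,2,3,4\}$, apply $\op{ANY}$ to the negated head bits of half-block $\nu$. The resulting constant vectors tell which half-block contains the head.
\item On each tape select half-blocks $\nu-1,\nu,\nu+1$, where $\nu$ contains the head. Call the subroutine on these and the current state.
\item Replace the selected half-blocks and the state by the results.
\end{enumerate}
In steps 2 and 3, the new bit at address $p$ is a fixed Boolean function of the bits at address $p$ in the vectors already computed. These steps can therefore be written with pointwise $\op{NOR}$s.

A round advances $M$ by $2^{j-1}$ steps and moves each head by at most one half-block. So at the start of the second round every head is still in one of the half-blocks $1,\dots,4$, and both rounds are well defined. The program outputs the final half-blocks and two copies of the final state vectors.
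\end{proof}

To keep our graphs sparse, we replace each $\op{ANY}(X)$ by $\op{SPREAD}(\op{GATHER}(X))$. Writing $\mathbf 0$ for the all-zero address, these instructions are defined by
\[
\op{GATHER}(X)(p)=\begin{cases}\neg\bigvee_{p'}X(p')&\text{if }p=\mathbf 0,\\ 1&\text{otherwise,}\end{cases}
\qquad
\op{SPREAD}(X)(p)=\neg X(\mathbf 0).
\]
By inserting double negations, we also arrange that each call argument and each output is assigned by its own $\op{NOR}$ instruction and is read by no other instruction. The remaining instructions assign \emph{temporaries}, each exactly once.

\subsection{The Key Reduction}

\subsubsection{Definition of Graph \texorpdfstring{$G$}{G}}

\paragraph*{Alphabet}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the sets of temporaries assigned before, between and after the two calls, each in program order. Let $\Lambda_C$ be the set of internal gates of $C$, in topological order. Introduce further symbols $\top$, $I_1,\dots,I_w$ and $O_1,\dots,O_w$. We identify $I_a$ and $O_a$ with the $a$-th input and output of $C$. All of these symbols are called \emph{labels}. Order the labels together with the two bits by
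\[
\top<I_1<\dots<I_w<\Lambda_1<0<\Lambda_2<1<\Lambda_3<\Lambda_C<O_1<\dots<O_w .
\]
Give each variable of $P$ a two-letter \emph{name}:
\begin{center}
\begin{tabular}{ll}
halves of the $a$-th input vector & $I_a0$, $I_a1$\\
temporary $\lambda$ & $\lambda0$\\
$a$-th argument and $a$-th result of the first call & $0I_a$, $0O_a$\\
$a$-th argument and $a$-th result of the second call & $1I_a$, $1O_a$\\
halves of the $a$-th output vector & $O_a0$, $O_a1$
\end{tabular}
\end{center}
With this order, every instruction reads only names that are lexicographically smaller than the name it assigns.

\paragraph*{Vertex Set}
Let $V$ be the set of words of length $t$ that contain at most one label, so $|V|=O(t2^t)$. The vertex set of $G$ is $V^d$. We identify a tuple with the concatenation of its coordinates, which preserves lexicographic order. Put $L=dt-1$. Only the words $\pi\lambda p$ with exactly one label $\lambda$, where $\pi$ and $p$ are bit strings of total length $L$, will have edges.

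\paragraph*{Edge Set}
The \emph{initial window} is the centered window of order $L$ for the starting configuration in which the middle blocks begin at cell $0$. In (E1)--(E3) below, $\pi$ and $p$ range over all bit strings of total length $L-1$, and $\mathbf 0=0^{|p|}$.
\begin{enumerate}[(E1)]
\item For each instruction $\beta:=\op{NOR}(\dots)$ and each of its arguments $\alpha$, add $\pi\alpha p\to\pi\beta p$.
\item For each instruction $\beta:=\op{GATHER}(\alpha)$, add $\pi\alpha p\to\pi\beta\mathbf 0$.
\item For each instruction $\beta:=\op{SPREAD}(\alpha)$, add $\pi\alpha\mathbf 0\to\pi\beta p$.
\item For each wire of $C$ from $\lambda$ to $\lambda'$ and each $\pi\in\bits^L$, add $\pi\lambda\to\pi\lambda'$.
\item For each $a\in[w]$ and each $p\in\bits^L$ at which the $a$-th vector of the initial window is $0$, add $\top p\to I_ap$.
\end{enumerate}
Every edge points to a later word, so \eqref{eq:nor} applies.

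\subsubsection{Solving LFMIS on \texorpdfstring{$G$}{G} Simulates the Machine}

Let $z$ be the indicator function of $\lfmis(G)$. For a word $\sigma$ with exactly one label, let $z[\sigma]$ be the vector $p\mapsto z(\sigma p)$, of order $L+1-|\sigma|$.

\begin{claim}\label{cl:rec}
Let $\pi$ be a bit string of length $L-j$, where $0\le j\le L$. If $(z[\pi I_a])_{a\in[w]}$ is a centered window, then $(z[\pi O_a])_{a\in[w]}$ is its successor.
\end{claim}

\begin{proof}
The instructions of $P$ assign only names of the forms $\lambda0$ with $\lambda$ a temporary, $bI_a$, and $O_ab$, where $b$ is a bit. In particular, none assigns $I_ab$ or $bO_a$. So the label of a word and its position determine at most one instruction, gate of $C$, or initialization rule (E5) that supplies incoming edges to that word.

We use induction on $j$. If $j=0$, then (E4) and \eqref{eq:nor} say that the words $\pi\lambda$ evaluate $C$ on the inputs $z(\pi I_a)$.

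Let $j\ge1$. By (E1)--(E3) and \eqref{eq:nor}, giving each name $\alpha$ the value $z[\pi\alpha]$ satisfies every instruction of $P$. The inputs $z[\pi I_a0]$ and $z[\pi I_a1]$ are the halves of $z[\pi I_a]$. The arguments and results of the two calls are $z[\pi bI_a]$ and $z[\pi bO_a]$ for $b=0,1$. By the induction hypothesis for $\pi b$, a call on a centered window returns its successor. Lemma~\ref{lem:prog} now shows that $z[\pi O_a0]$ and $z[\pi O_a1]$ are the halves of the required successor.
\end{proof}

The words $\top p$ have no incoming edges, so they have value $1$. By (E5), the list $(z[I_a])_a$ is then the initial window. Let $a^*$ be the index of the state bit that signals acceptance, and let $s=O_{a^*}0^L$. Claim~\ref{cl:rec} with $\pi$ empty shows that $s\in\lfmis(G)$ if and only if $M$ accepts $x$ within $2^L$ steps.

\subsubsection{Factored Graph Construction of \texorpdfstring{$G$}{G}}

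It remains to split the edges into constantly many terms. Fix an instruction and an argument in (E1), (E2) or (E3), and fix the length of $\pi$. The resulting edges are defined by a separate condition on each letter position. They therefore form one term, and each of its relations has at most $2^t$ pairs.

Now vary $|\pi|$ so that both letters of the name stay inside coordinate $i$. The relations in the other coordinates do not change. Before $i$ we have equality on $\bits^t$. After $i$ we have equality on $\bits^t$ for (E1), the relation $\{(p,0^t):p\in\bits^t\}$ for (E2), and its reversal for (E3). So these terms merge into one, whose $i$-th relation has at most $t2^t$ pairs. There are also $d-1$ positions at which the name straddles two coordinates, and we keep these as separate terms. This gives $2d-1$ terms for each instruction and argument.

Each wire in (E4) gives one term. For (E5), recall that $|x|\le2^t$ and that an unscanned blank is encoded by ones. The zero set of an initial vector is therefore either all of $\bits^L$, or $\{0^{L-t}p:p\in Z\}$ for some $Z\subseteq\bits^t$. In both cases the edges form one term.

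The number of terms depends only on $M$ and $d$. All the relations can be listed in time $\tO(2^t)$, using counters and constantly many scans of $x$. This proves Lemma~\ref{lem:sim}. \qed

\section{Eliminating Unions from Factored Graphs}\label{sec:elim}

We prove Lemma~\ref{lem:elim} in two steps. The first replaces a union by an induced subgraph of one tensor product. The second deletes the other vertices of that product, using the following property of the vertices that are kept.

\begin{definition}
A vertex $v$ of $A_1\times\dots\times A_d$ is \emph{upward} if the following holds for every $i\in[d]$: if $v_1,\dots,v_{i-1}$ all have loops, then no out-neighbor of $v_i$ in $A_i$ is smaller than $v_i$.
\end{definition}

\subsection{From a Union to an Induced Subgraph}

Let $G$ be an ascending $(d,r)$-union with $d\ge 2$. Introduce \emph{tags}
\[
0<1^-<1^+<\dots<r^-<r^+ .
\]

\paragraph*{The Factors}
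The vertices of $A_i$ are the pairs $(x,\tau)$, where $x\in V_i$ and $\tau$ is either $0$ or a tag $e^\pm$ with $\ell(e)\le i$. They are ordered first by $x$ and then by $\tau$. Every vertex $(x,0)$ has a loop. For each $e$ with $\ell(e)\le i$ we add the edges
\[
(x,0)\to(x,e^-)\to(x,e^+)\quad\text{for }x\in V_i,
\qquad
(x,e^+)\to(y,0)\quad\text{for }(x,y)\in R^e_i .
\]
Note that every vertex of $A_i$ has an in-neighbor. Let $A=A_1\times\dots\times A_d$.

\paragraph*{The Valid Tuples}
For a vertex $v$ of $G$, let $\langle v,0\rangle=((v_1,0),\dots,(v_d,0))$. If $v$ is $e$-enabled and $\tau\in\{e^-,e^+\}$, let
\[
\langle v,\tau\rangle=\big((v_1,0),\dots,(v_{\ell(e)-1},0),(v_{\ell(e)},\tau),\dots,(v_d,\tau)\big).
\]
Let $S$ be the set of all these tuples, and let $A[S]$ be the subgraph that they induce.

\begin{lemma}\label{lem:tags}
The following hold.
\begin{enumerate}[(i)]
\item $v\in\lfmis(G)$ if and only if $\langle v,0\rangle\in\lfmis(A[S])$.
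\item Every vertex in $S$ is upward.
\item $V(A)\setminus S$ is a union of $(2r+1)(d-1)$ boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The last coordinate of $\langle v,\tau\rangle$ always has tag $\tau$. Hence an edge $\langle u,\sigma\rangle\to\langle v,\tau\rangle$ requires $(\sigma,\tau)$ to be one of $(0,0)$, $(0,e^-)$, $(e^-,e^+)$ or $(e^+,0)$.

In the first three cases, the edge is present exactly when $u=v$. In the last case, it is present exactly when $u_i=v_i$ for $i<\ell(e)$ and $(u_i,v_i)\in R^e_i$ for $i\ge\ell(e)$. Since $u$ is $e$-enabled, this means that $(u,v)\in R^e$. Conversely, if $(u,v)\in R^e$, then $u$ is $e$-enabled. Apart from loops, the edges of $A[S]$ are therefore
\[
\langle u,0\rangle\to\langle u,e^-\rangle\to\langle u,e^+\rangle\quad\text{for $e$-enabled }u,
\qquad
\langle u,e^+\rangle\to\langle v,0\rangle\quad\text{for }(u,v)\in R^e .
\]
The endpoints of each such edge first differ in coordinate $\ell(e)$, and that coordinate increases. So \eqref{eq:nor} applies to the indicator function $z$ of $\lfmis(A[S])$. Two negations give $z\langle u,e^+\rangle=z\langle u,0\rangle$, and hence
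\[
z\langle v,0\rangle=\neg\bigvee_{e\in[r]}\ \bigvee_{u:\,(u,v)\in R^e}z\langle u,0\rangle .
\]
This is the recurrence that determines $\lfmis(G)$.

(ii) A vertex of $A_i$ can have a smaller out-neighbor only if its tag is $e^+$ with $\ell(e)<i$. If this is the $i$-th tag of a tuple in $S$, then coordinate $\ell(e)$ also has tag $e^+$, and so it has no loop.

(iii) The tuples in $S$ with last tag $\tau$ form a box $S_{\tau,1}\times\dots\times S_{\tau,d}$ with $S_{\tau,d}=V_d\times\{\tau\}$. A tuple with last tag $\tau$ lies outside $S$ exactly when, for some $i<d$, its $i$-th coordinate lies outside $S_{\tau,i}$. Each pair $(\tau,i)$ contributes one box.
\end{proof}

\subsection{From an Induced Subgraph to a Full Product}

\begin{lemma}[Deleting Boxes]\label{lem:mask}
Let $A=A_1\times\dots\times A_d$ with $d\ge2$, and suppose that every vertex of $A_2,\dots,A_d$ has an in-neighbor. Let $B^1,\dots,B^q$ be boxes in $V(A)$, where $q\ge1$, and suppose that every vertex in $S=V(A)\setminus\bigcup_jB^j$ is upward. Then each $A_i$ can be extended, by $O(q)$ vertices and $O(q(1+|V(A_i)|))$ edges, to a graph $H_i$ such that
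\[
\lfmis(H_1\times\dots\times H_d)\cap V(A)=\lfmis(A[S]).
\]
\end{lemma}

\begin{proof}
Call the vertices of $A_i$ \emph{old} and the added vertices \emph{new}. No edges will be added between old vertices. For $j\in[q]$, write $\jb=q+1-j$.

\paragraph*{The Factors $H_2,\dots,H_d$}
For $i\geq 2$, add new vertices $c_1,\dots,c_q$, $a_0,\dots,a_{2q}$ and $b_0,\dots,b_{2q}$, all placed \emph{after} the old ones. Add the edges
\begin{gather*}
a_{2q}\to\dots\to a_1\to a_0,\qquad b_0\to b_1\to\dots\to b_{2q},\qquad b_0\to a_0,\\
b_{2\jb}\to c_j\to a_{2j}\quad\text{for }j\in[q],\\
x\to a_0\quad\text{for every old }x,\qquad x\to c_j\quad\text{for }x\in B^j_i .
\end{gather*}
No edge leads from a new vertex to an old one. Let $D=H_2\times\dots\times H_d$.

\paragraph*{The Factor $H_1$}
Add new vertices
\[
f_0<\dots<f_{2q-1}<g_0<\dots<g_{2q-1}<h_1<\dots<h_q,
\]
all placed \emph{before} the old ones. Add the edges
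\begin{gather*}
f_{2q-1}\to\dots\to f_1\to f_0,\qquad g_0\to g_1\to\dots\to g_{2q-1},\\
g_{2\jb-1}\to h_j\to f_{2j-1}\quad\text{for }j\in[q],\qquad x\to h_j\quad\text{for }x\in B^j_1 .
\end{gather*}

\paragraph*{The New Layers}
Let $J=\lfmis(H_1\times D)$, and define
\[
X_\nu=\{y:(f_\nu,y)\in J\},\qquad Y_\nu=\{y:(g_\nu,y)\in J\},\qquad Z_j=\{y:(h_j,y)\in J\}.
\]
The new vertices of $H_1$ have no loops, so no edge joins two tuples with the same new first coordinate. Reading off the earlier neighbors of each tuple gives $X_0=Y_0=V(D)$ and
\begin{align*}
X_{\nu+1}&=\{y: y\text{ has no out-neighbor in }X_\nu\},\\
Y_{\nu+1}&=\{y: y\text{ has no in-neighbor in }Y_\nu\},\\
Z_j&=\{y: y\text{ has no out-neighbor in }X_{2j-1}\text{ and no in-neighbor in }Y_{2\jb-1}\},
\end{align*}
where neighbors are taken in $D$.

Say that a vertex has \emph{forward length} $\lambda\in\{0,1,\dots,\infty\}$ if every maximal directed walk starting from it has length $\lambda$. Define \emph{backward length} in the same way, with the edges reversed. If all coordinates of a tuple have a forward length, then so does the tuple, and it is their minimum. The same is true of backward lengths.

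In $H_i$ with $i\ge2$, the vertex $a_\nu$ has forward length $\nu$, and $b_\nu$ has backward length $\nu$. Every old vertex has backward length $\infty$, because it has in-neighbors and all of them are old.

\begin{claim}\label{cl:walk}
If $y\in V(D)$ has forward length $\lambda$, then $y\in X_\nu$ if and only if $\min(\lambda,\nu)$ is even. The same holds for backward length and $Y_\nu$.
\end{claim}

\begin{proof}
We use induction on $\nu$. If $\nu=0$ or $\lambda=0$, then $y\in X_\nu$, as required. Otherwise $y$ has out-neighbors, and all of them have forward length $\lambda-1$, where $\infty-1=\infty$. They all lie outside $X_{\nu-1}$ if $\min(\lambda-1,\nu-1)$ is odd, and they all lie inside it otherwise. The backward statement is symmetric.
\end{proof}

Let $U$ be the set of tuples in $V(D)$ in which every coordinate is old, is $a_0$, or is one of $c_1,\dots,c_q$. Every out-neighbor of an all-old tuple lies in $U$.

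\begin{claim}\label{cl:diag}
For every $j\in[q]$, we have $Z_j\cap U=\{(c_j,\dots,c_j)\}$.
\end{claim}

\begin{proof}
Let $y\in U$. There are three cases.
\begin{itemize}
\item \textbf{Case 1.} Some coordinate of $y$ is $a_0$. All coordinates of $y$ have in-neighbors, and $b_0\to a_0$. So $y$ has an in-neighbor with a coordinate $b_0$. That tuple has no in-neighbors, and hence lies in $Y_{2\jb-1}$. Thus $y\notin Z_j$.

\item \textbf{Case 2.} No coordinate is $a_0$, and some coordinate is old. All coordinates of $y$ have out-neighbors, and old vertices point to $a_0$. So $y$ has an out-neighbor with a coordinate $a_0$. That tuple has no out-neighbors, and hence lies in $X_{2j-1}$. Thus $y\notin Z_j$.

\item \textbf{Case 3.} $y=(c_{j_2},\dots,c_{j_d})$. The only out-neighbor of $y$ is $(a_{2j_2},\dots,a_{2j_d})$, of forward length $2\min_ij_i$. By Claim~\ref{cl:walk}, it lies in $X_{2j-1}$ exactly when $\min_ij_i<j$.

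An in-neighbor of $y$ has, in coordinate $i$, either $b_{2(q+1-j_i)}$ or an old vertex. Its backward length is the minimum of $2(q+1-j_i)$ over the coordinates of the first kind, or $\infty$ if there are none. By Claim~\ref{cl:walk}, it lies in $Y_{2\jb-1}$ exactly when this length is less than $2\jb-1$. The first kind can be chosen in every coordinate, so such an in-neighbor exists exactly when $\max_ij_i>j$.

Therefore $y\in Z_j$ if and only if every $j_i$ equals $j$. \qedhere
\end{itemize}
\end{proof}

\paragraph*{The Old Tuples}
Let $v=(v_1,y)\in V(A)$. Its neighbors with a new first coordinate are the tuples $(h_j,y')$ with $v_1\in B^j_1$ and $y\to y'$. All of them precede $v$, and all have $y'\in U$. By Claim~\ref{cl:diag}, one of them lies in $J$ exactly when, for some $j$, we have $v_1\in B^j_1$ and $y\to(c_j,\dots,c_j)$. This says that $v\in B^j$. Consequently, no vertex of $V(A)\setminus S$ lies in $J$, and no vertex of $S$ has a neighbor in $J$ with a new first coordinate.

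Now let $v\in S$, and let $u\notin V(A)$ be a neighbor of $v$ whose first coordinate is old. Some later coordinate of $u$ is new, so the edge is directed $v\to u$. Let $i$ be the first coordinate in which $u$ and $v$ differ. Then $v_1,\dots,v_{i-1}$ have loops. If $u_i$ is new, then $i\ge2$, and $u_i>v_i$ by the order on $H_i$. If $u_i$ is old, then $u_i>v_i$ because $v$ is upward. In both cases $u$ comes after $v$.

We have shown that every earlier neighbor in $J$ of a vertex of $S$ is itself in $S$. The product $H_1\times D$ induces the ordered graph $A[S]$ on $S$. Induction along the order now gives $J\cap S=\lfmis(A[S])$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Make $G$ ascending by Lemma~\ref{lem:normal}(ii), and form $A_1,\dots,A_d$ and $S$. By Lemma~\ref{lem:tags}, we may apply Lemma~\ref{lem:mask} with a constant number of boxes. We obtain graphs $H_1,\dots,H_d$, each with $O(n)$ vertices and $O(n+m)$ edges, such that $s\in\lfmis(G)$ if and only if $\langle s,0\rangle\in\lfmis(H_1\times\dots\times H_d)$.

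Let $H$ be the disjoint union of $H_1,\dots,H_d$, keeping the order within each part. No edge of $H^{\times d}$ joins the set $V(H_1)\times\dots\times V(H_d)$ to its complement, and this set induces the ordered graph $H_1\times\dots\times H_d$. So we may take $s'$ to be the copy of $\langle s,0\rangle$ in it. All the lists involved are produced by constantly many scans and sorts, in time $\tO(n+m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elim}]
Apply Lemma~\ref{lem:normal}(i). If $d=1$, the result is already an explicit graph of the required size. Otherwise apply Lemma~\ref{lem:elim}.
\end{proof}

\section{Algorithms for LFMIS on Factored Graphs}\label{sec:upper}

\subsection{A Matching Upper Bound}

Circuits can be evaluated in quasi-linear time without random access \cite{Pip77}. We include a proof of the form that we need.

\begin{lemma}\label{lem:eval}
Consider a circuit of OR and NOR gates of arbitrary fan-in, given by a list of its $g$ gates in topological order and a list of its $W$ wires. A multitape Turing machine can evaluate all gates in time $\tO(g+W)$.
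\end{lemma}

\begin{proof}
We use a recursive procedure. It receives an interval of gates, the wires with both ends in that interval, and a flag for each gate. The flag records whether the gate has an input of value $1$ before the interval. Initially all flags are $0$. For a single gate, the flag determines the value.

Split a longer interval into two halves, and split its wires into left, right and crossing wires. Evaluate the left half recursively. Sort the crossing wires by source and attach the source values. Then sort them by target and update the flags of the right half. Finally, evaluate the right half recursively.

Pending lists are kept on a tape used as a stack. Apart from its recursive calls, a call takes time linear in the length of its lists, up to polylogarithmic factors. At each of the $O(\log g)$ depths, the lists of different calls are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
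By Lemma~\ref{lem:normal}, we may assume that $G$ is an ascending union of constantly many terms on $\{0,\dots,n-1\}^d$, whose relations have at most $n+m$ pairs. We build a circuit that applies each term one coordinate at a time.

For each vertex $v$ there is a gate $z(v)$. For each term $e$ and each $i$ with $\ell(e)\le i\le d$ there is a gate $y^e_i(v)$. Writing $y^e_{d+1}=z$, set
\[
y^e_i(v)=\bigvee_{x:\,(x,v_i)\in R^e_i}y^e_{i+1}(v_1,\dots,v_{i-1},x,v_{i+1},\dots,v_d),
\qquad
z(v)=\neg\bigvee_{e:\ v\text{ is $e$-enabled}}y^e_{\ell(e)}(v).
\]
If $v$ is $e$-enabled, then unfolding the first equation shows that $y^e_{\ell(e)}(v)$ is the OR of $z(u)$ over all $u$ with $(u,v)\in R^e$. If it is not, there is no such $u$. So $z$ satisfies \eqref{eq:nor}.

To order the gates, write $\ell=\ell(e)$ and assign the keys
\begin{align*}
z(v)&\mapsto(v_1,\dots,v_d,0),\\
y^e_\ell(v)&\mapsto(v_1,\dots,v_\ell,-1),\\
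y^e_i(v)&\mapsto(v_1,\dots,v_\ell,n+d-i)\qquad\text{for }i>\ell .
\end{align*}
A wire into $y^e_\ell(v)$ preserves the first $\ell-1$ entries of the key and increases entry $\ell$, since the term is ascending. A wire into $y^e_i(v)$ with $i>\ell$, and the wire from $y^e_\ell(v)$ to $z(v)$, preserve the first $\ell$ entries and increase entry $\ell+1$. Sorting by key therefore gives a topological order.

The circuit has $O(n^d)$ gates and $O(n^{d-1}(n+m))$ wires. These can be listed by nested loops, with one tape for each loop, and then sorted. Lemma~\ref{lem:eval} completes the proof.
\end{proof}

\subsection{Tractability under the Other Graph Operations}

For comparison with Theorem~\ref{thm:main}, we record what happens when the only operation is the union or the Cartesian product. The second case is the Sprague--Grundy theorem \cite{Spr35,Gru39} in different language.

\begin{proposition}\label{prop:single}
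If $G=G_1\cup\dots\cup G_k$ or $G=G_1\cart\cdots\cart G_k$, and each $G_i$ has at most $n$ vertices and $m$ edges, then a word RAM decides whether $s\in\lfmis(G)$ in time $O(k(n+m))$.
\end{proposition}

\begin{proof}
A union can be written out and processed greedily. For a Cartesian product, define $\gamma_i(x)$ as the least nonnegative integer that differs from $\gamma_i(y)$ for all neighbors $y<x$ in $G_i$. These values take linear time to compute. Let $\gamma(v)$ be the bitwise XOR of $\gamma_1(v_1),\dots,\gamma_k(v_k)$.

An earlier neighbor of $v$ is obtained by replacing one coordinate by a smaller neighbor, and this changes $\gamma$. So if $\gamma(v)=0$, no earlier neighbor has value $0$. If $\gamma(v)\ne0$, choose $i$ such that $\gamma_i(v_i)$ contains the leading bit of $\gamma(v)$. Then $\gamma_i(v_i)\oplus\gamma(v)$ is less than $\gamma_i(v_i)$, so it is the value of a smaller neighbor of $v_i$. This gives an earlier neighbor of $v$ with value $0$. By induction, $\lfmis(G)=\{v:\gamma(v)=0\}$.
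\end{proof}

\section{Conclusion and Future Work}

On multitape Turing machines, LFMIS on factored graphs with $k\ge 2$ leaves has exponent exactly $k$ in the input length. The hardness is already present in tensor powers of one sparse graph. Two quantitative gaps remain.

The first concerns random access, where we have placed the exponent only between $k/2$ and $k$. By Corollary~\ref{cor:complete}, it is smaller than $k$ if and only if every language of multitape complexity $\tO(N^k)$ has a RAM algorithm with exponent smaller than $k$. Settling it would thus settle a general question about the two machine models.

The second concerns dense leaves, with time measured by the number of vertices alone. There our bounds are $n^k$ and $n^{k+1}$, up to polylogarithmic factors. Which is closer to the truth?

Finally, the proof of Lemma~\ref{lem:mask} relies on the directions of the edges. It would be interesting to know the exact exponent when all leaves are undirected, and the complexity of formulas that combine Cartesian products with unions but use no tensor products.

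\end{document}
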